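# A short construction of stationary varifolds with infinite topology at a flat point

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lellis, Hirsch, Lihn and Spolaor proved that, for every $m\ge3$, a stationary integral $m$-varifold in a smooth Riemannian $(m+1)$-manifold can have infinite topology near a point where its tangent cone is a double plane. We give a shorter, self-contained proof. An explicit barrier yields a single family of minimal necks, and we glue slabs of these necks directly to one another.

## 1. Introduction

Write points of $\mathbb R^{m+1}$ as $(x,z)$, with $x=(x_1,x_2,y)$ and $y\in\mathbb R^{m-2}$. Open balls in $\mathbb R^m$ are denoted $B_r(p)$, with $B_r=B_r(0)$. The Euclidean metric is $g_0$.

**Theorem 1.** *Let $m\ge3$ and $U=B_1\times(-1,1)$. There are a smooth metric $g$ on $U$ and a stationary integral $m$-varifold $V$ in $(U,g)$ with the following properties.*

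*(a) In $U\setminus\{0\}$ the support of $V$ is the image $\Sigma$ of a smooth proper minimal immersion $F:M\to U\setminus\{0\}$. The map $F$ is injective apart from transverse double points, and $V$ has multiplicity one.*

*(b) The tangent varifold of $V$ at $0$ is the plane $\{z=0\}$ with multiplicity two.*

*(c) For every neighborhood $O$ of $0$, both $F^{-1}(O)$ and $\Sigma\cap O$ have infinite $(m-1)$-st Betti number.*

### Previous results

De Lellis, Hirsch and Spolaor [2] proposed joining two tangent minimal graphs by infinitely many catenoidal necks. They obtained an example with a $C^{1,\alpha}$ metric. The smooth result is due to De Lellis, Hirsch, Lihn and Spolaor [1, Theorem 1.1]. Theirs is the only earlier proof I know, and it has three stages.

- They build a base surface from a function with infinitely many plateaus, and a metric that makes this surface minimal.
- For each plateau they solve a boundary value problem for a neck, with two scales and an unknown boundary height, and obtain rates for all derivatives. The linear estimate behind this is proved by classifying Jacobi fields and running a blow-up argument.
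- They glue the necks to the base and correct the metric a second time.

### What is new

The contribution is the proof, which has two simplifications.

1. **There is no base surface.** We construct one family of necks over a fixed ball and interpolate between consecutive necks in the variable $y$ alone. This removes the plateau function, the first metric and the matching of boundary heights ([1, Proposition 3.1, Proposition 4.1(c), Lemma 5.1]). Smoothness of $g$ needs only convergence of the family, without rates.

2. **The linear estimate is a direct maximum principle.** We measure displacements of the catenoid relative to the distance from its axis, and so work in ordinary Hölder spaces on a cylinder. There the explicit function $1+m\rho^{-m}$ is a barrier. This replaces the classification of Jacobi fields and the blow-up analysis of [1, Appendix A].

### What is borrowed

From [1] I take the idea of placing non-embedded necks at the critical points of a minimal graph in two variables. The metric in Section 3 also comes from [1, Section 3]. The authors of [1] credit these ideas to an AI model. Perturbing a truncated catenoid by a contraction, and using its translational Jacobi field as a comparison function, are standard techniques [3, 5].

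No result of these papers is used. Apart from the contraction principle and the Fredholm alternative, the analytic input is classical Schauder theory for uniformly elliptic operators with smooth coefficients [4, Chapter 6]:

- the local estimate $\|\phi\|_{C^{2,\alpha}}\le C(\|L\phi\|_{C^{0,\alpha}}+\|\phi\|_{C^0})$, in the interior and at a smooth boundary where $\phi=0$;
- unique solvability of the Dirichlet problem in $C^{2,\alpha}$ when there is no zeroth-order term;
- interior smoothness, with bounds, for $C^{2,\alpha}$ solutions of smooth quasilinear elliptic equations.

### Notation

Constants $C$ depend only on $m$ and on fixed cutoff functions. The minimal surface operator is
$$\mathcal Mv=\operatorname{div}\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=A(\nabla v):D^2v,$$
where $A$ is a smooth matrix-valued function. We use Scherk's solution of $\mathcal Mw=0$,
$$w(x)=\frac1\varepsilon\log\frac{\cos\varepsilon x_2}{\cos\varepsilon x_1}.$$
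The number $\varepsilon=\varepsilon(m)\in(0,\frac14]$ is fixed in Section 2. The function $w$ is even in each variable and independent of $y$. On $\overline B_2\setminus\{0\}$,
$$\partial_1^2w\ge\varepsilon,\qquad \partial_2^2w\le-\varepsilon,\qquad |D^jw|\le C\varepsilon|x|^{2-j}\quad(0\le j\le3).\tag{1}$$

## 2. One neck

**Proposition 2.** *If $\varepsilon$ is small enough, then for all small $a>0$ there is a smooth immersed $g_0$-minimal cylinder $\Gamma_a\subset B_2\times\mathbb R$ made of two ends and a core.*

*(i) The ends are the graphs of $\pm(w+h_a)$ over $\{2a\le|x|<2\}$. The function $h_a$ is even in each variable, tends to $0$ in $C^\infty_{\rm loc}(B_2\setminus\{0\})$ as $a\to0$, and satisfies*
$$a/C\le h_a\le Ca,\qquad |\nabla h_a|\le C\big(a+a^2|x|^{-2}\big).\tag{2}$$

*(ii) The core is an embedded compact cylinder joining the ends. Its interior lies over $\{0<|x|<2a\}$. Its height is at most $Ca$ and its area is at most $Ca^m$. It contains a sphere, the waist, which $(x,z)\mapsto x/|x|$ maps diffeomorphically onto $\mathbb S^{m-1}$.*

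### 2.1. The equation

Put
$$\rho(t)=\cosh((m-1)t)^{1/(m-1)},\qquad \theta=\rho'/\rho=\tanh((m-1)t),\qquad s=\rho^{1-m}.$$
Then $\theta^2+s^2=1$, $\theta'=(m-1)s^2$ and $\frac12e^{|t|}\le\rho\le e^{|t|}$. The catenoid is the minimal embedding
$$X(t,\omega)=(\rho(t)\omega,Z(t)),\qquad Z(t)=\int_0^t\rho^{2-m},\qquad (t,\omega)\in\mathbb R\times\mathbb S^{m-1}.$$
The function $Z$ is bounded because $m\ge3$. The induced metric is $\rho^2(dt^2+d\omega^2)$, the unit normal is $N=(-s\omega,\theta)$, and the Jacobi operator is $\rho^{-2}P$, where
$$P=\partial_t^2+(m-2)\theta\,\partial_t+\Delta_\omega+m(m-1)s^2.$$

Fix an even cutoff $\eta(t)$ that equals $1$ near $t=0$ and vanishes where $\rho\ge3/2$. The field
$$Y=\eta N+(1-\eta)\theta^{-1}e_{m+1}$$
satisfies $Y\cdot N=1$ and is vertical where $\rho\ge3/2$. For a small function $\phi$, set
$$X_\phi=X+\rho\phi Y,\qquad \mathcal H(\phi)=\rho\cdot(\text{scalar mean curvature of }X_\phi).$$
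Since $X$ is minimal, the tangential part of $Y$ does not affect the linearization of $\mathcal H$ at $0$. This linearization is therefore
$$L\phi=\rho^{-1}P(\rho\phi)=\phi_{tt}+m\theta\phi_t+\Delta_\omega\phi+q\phi,\qquad q=(m-1)(1+ms^2).$$

We work on $[-T,T]\times\mathbb S^{m-1}$, $T\ge1$, with the product metric. For $j=0,2$, let $\mathcal E_j$ be the space of $C^{j,1/2}$ functions invariant under $t\mapsto-t$ and under each reflection $\omega_i\mapsto-\omega_i$. Write $\|\cdot\|_j$ for the $C^{j,1/2}$ norm. Both $\mathcal H$ and $L$ preserve these symmetries.

Mean curvature is homogeneous of degree $-1$ in the first and second derivatives of an immersion. Hence $\mathcal H(\phi)$ is a fixed smooth function of $\rho^{-1}DX_\phi$ and $\rho^{-1}D^2X_\phi$. These are affine in $(\phi,D\phi,D^2\phi)$, with coefficients that are bounded on $\mathbb R\times\mathbb S^{m-1}$ together with their derivatives. Also, $\rho^{-1}DX$ is an isometry at each point.

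Thus, for $\|\phi\|_2,\|\psi\|_2\le1/C$, the map $X_\phi$ is an immersion, and Taylor's formula shows that $Q=\mathcal H-L$ satisfies
$$\|Q(\phi)-Q(\psi)\|_0\le C\big(\|\phi\|_2+\|\psi\|_2\big)\|\phi-\psi\|_2,\tag{3}$$
with $C$ independent of $T$.

### 2.2. A uniform right inverse

**Lemma 3.** *There is a linear map $G:\mathcal E_0\to\mathcal E_2$ with $LGf=f$ and $\|Gf\|_2\le C\|f\|_0$, where $C$ is independent of $T$.*

*Proof.* The operator $L$ commutes with averaging over $\mathbb S^{m-1}$. We may therefore treat the spherical mean and the remainder separately.

*Functions of $t$ alone.* Solve the ODE $Pv=\rho f$ with $v(0)=v'(0)=0$. The solution is even. For $t\ge0$ we have $\theta\ge0$ and $s'\le0$, so $E=(v')^2+m(m-1)s^2v^2$ satisfies $E'\le2\rho|f|\sqrt E$. Integration gives
$$|v'|,\ |v|\le e^{|t|}\sup|f|.$$
So $\phi=v/\rho$ solves $L\phi=f$ and has $C^1$ norm at most $C\sup|f|$. The equation then gives $\|\phi\|_2\le C\|f\|_0$.

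*Functions with zero mean on every sphere.* Let $\phi\in\mathcal E_2$ be such a function, vanishing at $t=\pm T$. Put
$$f=L\phi,\qquad n(t)=\|\phi(t,\cdot)\|_{L^2},\qquad K=\max_t\|f(t,\cdot)\|_{L^2}.$$
We claim that $n\le K$.

By symmetry, $\phi(t,\cdot)$ contains only spherical harmonics of degree at least two. Hence $\int|\nabla_\omega\phi|^2\ge2mn^2$. Where $n>0$, we have $nn'=\int\phi\phi_t$ and, by Cauchy–Schwarz, $nn''\ge\int\phi\phi_{tt}$. Multiplying $L\phi=f$ by $\phi$ and integrating over the sphere gives
$$\Lambda n:=n''+m\theta n'+(q-2m)n\ge-K\qquad\text{where }n>0.$$
Direct computation gives
$$\Lambda1=m(m-1)s^2-(m+1),\qquad \Lambda\rho^{-m}=-(m+1)\rho^{-m}.$$
Since $s^2\le\rho^{-m}$, the function $b=1+m\rho^{-m}$ satisfies
$$1\le b\le m+1,\qquad \Lambda b\le-(m+1).$$
If $\kappa=\max(n/b)$ is positive, then $n-\kappa b$ attains its maximum value $0$ at an interior point. At that point
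$$-K\le\Lambda n\le\kappa\Lambda b\le-(m+1)\kappa.$$
Thus $n\le\kappa b\le K$ everywhere, as claimed.

The coefficients of $L$ are uniformly bounded in $C^1$. Schauder estimates on pieces of unit length therefore give $\|\phi\|_2\le C(\|f\|_0+\sup|\phi|)$, uniformly in $T$. Interpolation on each sphere gives $\sup|\phi|\le\tau\|\phi\|_2+C_\tau\max n$ for every $\tau>0$. Together with the claim, these yield
$$\|\phi\|_2\le C\|L\phi\|_0.\tag{4}$$

With zero Dirichlet data, $L-q$ is invertible. It commutes with the reflections and with averaging, so it is also invertible between the symmetric mean-zero subspaces. On these subspaces $L$ is a compact perturbation of $L-q$, and it is injective by (4). It is therefore invertible, with the bound (4). ∎

### 2.3. Proof of Proposition 2

Define $T$ by $a\rho(T)=2$, and write $x=a\rho(t)\omega$. The two halves of the small catenoid $aX$ are the graphs of $\pm c_a$, where $c_a(x)=a|Z(t)|$. Set
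$$\phi_0=(1-\eta)\,|\theta|\,\frac{w(x)}{|x|}\in\mathcal E_2.$$
Where $\rho\ge2$, the map $aX_{\phi_0}$ parametrizes the graphs of $\pm(c_a+w)$. We claim that
$$\|\phi_0\|_2\le C\varepsilon,\qquad \|\mathcal H(\phi_0)\|_0\le C_1\varepsilon a,\tag{5}$$
with $C_1=C_1(m)$.

Derivatives in $(t,\omega)$ are controlled by the scaled derivatives $|x|\partial_{x_i}$. By (1), $\phi_0$ and its derivatives up to order three are thus bounded by $C\varepsilon|x|$. This proves the first estimate. It also bounds $\mathcal H(\phi_0)$ by $C\varepsilon a$ in $C^1$ on $\{\rho\le2\}$.

On $\{\rho\ge2\}$ we have $\mathcal H(\phi_0)=|x|\,\mathcal M(c_a+w)$. There $|\nabla c_a|=((|x|/a)^{2m-2}-1)^{-1/2}$, and
$$|D^jc_a|\le Cs|x|^{1-j}\qquad(1\le j\le3).$$
Since $\mathcal Mc_a=\mathcal Mw=0$,
$$\mathcal M(c_a+w)=\big[A(\nabla c_a+\nabla w)-A(\nabla c_a)\big]:D^2c_a+\big[A(\nabla c_a+\nabla w)-A(\nabla w)\big]:D^2w.$$
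The right side is a sum of products $\partial w\,\partial^2c_a$ and $\partial c_a\,\partial^2w$, with coefficients that are smooth functions of the bounded quantities $\nabla c_a,\nabla w$. Each term, and $|x|$ times its gradient, is at most $C\varepsilon s$. As $|x|s=a\rho^{2-m}\le a$, this proves (5).

On the ball $\{\|f\|_0\le2C_1\varepsilon a\}$ of $\mathcal E_0$, consider
$$\Phi(f)=f-\mathcal H(\phi_0+Gf)=-L\phi_0-Q(\phi_0+Gf).$$
By (3), (5) and Lemma 3, its Lipschitz constant is at most $C\varepsilon$, and $\|\Phi(0)\|_0\le C_1\varepsilon a$. For small $\varepsilon$ it is a contraction of this ball into itself. Its fixed point $f$ gives $\psi=Gf$ with
$$\mathcal H(\phi_0+\psi)=0,\qquad\|\psi\|_2\le C\varepsilon a.$$
Put $\phi=\phi_0+\psi$, and let $\Gamma_a$ be the immersion $aX_\phi$ restricted to $|t|<T$. It is minimal, and smooth by elliptic regularity.

The ends are the two components of $\{\rho\ge2\}$. They are the graphs of $\pm(w+h_a)$, where
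$$h_a=c_a+|x|\psi/|\theta|.$$
Here $a/C\le c_a\le Ca$ and $|\nabla c_a|\le Cs\le Ca^2|x|^{-2}$. The second term of $h_a$ and its gradient are at most $C\varepsilon a$. So (2) holds once $\varepsilon$ is small, and we now fix $\varepsilon$.

The same formula shows that $h_a\to0$ in $C^{2,1/2}_{\rm loc}(B_2\setminus\{0\})$. Since $\mathcal M(w+h_a)=0$, interior estimates upgrade this to smooth convergence. This proves (i).

The core is $\{\rho\le2\}$ and the waist is $\{t=0\}$. On this fixed compact set, $X_\phi\to X$ in $C^2$ as $a\to0$. This gives embeddedness and the bounds on height and area. The horizontal component of $aX_\phi$ is $a\rho(1-\eta s\phi)\omega$. For small $a$ and $\rho<2$, this is a positive multiple of $\omega$ of length less than $2a$. This proves (ii). ∎

## 3. Correcting the metric

The following construction is from [1, Section 3]. We prove the case we need.

**Lemma 4.** *There is $\delta\in(0,\varepsilon/2)$ with the following property. Let $S=\{x\in B_1:r<|y|<r'\}$. Let $v\in C^\infty(S)$ be even in $x_1$, with $\|v-w\|_{C^2(S)}\le\delta$. Then there is a smooth metric $g[v]$ on $S\times\mathbb R$ such that:*

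*(i) the graphs of $v$ and $-v$ are both minimal for $g[v]$;*

*(ii) $g[v]=g_0$ over every slice $\{y=\mathrm{const}\}$ on which $\mathcal Mv$ vanishes;*

*(iii) for each $k$, $\|g[v]-g_0\|_{C^k}\to0$ as $\|v-w\|_{C^{k+2}}\to0$.*

*Proof.* Write $\langle f\rangle(x)=\int_0^1f(\tau x_1,x_2,y)\,d\tau$, so that $\partial_1(x_1\langle f\rangle)=f$. Evenness gives $\partial_1v=x_1\langle\partial_1^2v\rangle$. Set
$$W=\sqrt{1+|\nabla v|^2},\qquad \lambda=1-W\,\frac{\langle\mathcal Mv\rangle}{\langle\partial_1^2v\rangle}.$$
We have $\partial_1^2v\ge\varepsilon/2$ and $|\mathcal Mv|\le C\delta$, so $\lambda$ is smooth and positive for small $\delta$. The field
$$\Xi=\frac{(\lambda\partial_1v,\partial_2v,\dots,\partial_mv)}{W}=\frac{\nabla v}{W}-x_1\langle\mathcal Mv\rangle e_1$$
is divergence free. Define
$$I(x,\xi)=\sqrt{1+\lambda\xi_1^2+\xi_2^2+\dots+\xi_m^2},\qquad \mu=\Big(\frac{\sqrt\lambda\;I(x,\nabla v)}{W}\Big)^{2/m},$$
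$$g[v]=\mu\,\big(\lambda^{-1}dx_1^2+dx_2^2+\dots+dx_m^2+dz^2\big).$$
In this metric the graph of a function $\zeta$ has area $\int\mu^{m/2}\lambda^{-1/2}I(x,\nabla\zeta)\,dx$. The $\xi$-gradient of the integrand at $\xi=\pm\nabla v$ is $\pm\Xi$. Hence $\pm v$ solve the Euler–Lagrange equation, which is (i).

Statements (ii) and (iii) follow from the formulas, since $\mathcal Mw=0$ and $\mu=1$ wherever $\lambda=1$. ∎

## 4. Proof of Theorem 1

### Construction

For $k\ge1$, put $r_k=4^{-k}$, $p_k=r_ke_m$ and $D_k=B_{r_k^2}(p_k)$. Partition $B_1\setminus\{y=0\}$ into the sets
$$R_k=\{x\in B_1:\tfrac34r_k\le|y|\le2r_k\},\qquad S_k=\{x\in B_1:\tfrac12r_k<|y|<\tfrac34r_k\},$$
where the upper bound on $|y|$ is omitted in $R_1$. Then $D_k\subset R_k$, and $S_k$ lies between $R_k$ and $R_{k+1}$.

Let $a_k<r_k^2/2$ be small positive numbers, to be chosen below. Over $R_k$ we use the translated neck $\Gamma_{a_k}+(p_k,0)$. Because $m\ge3$, translation by $p_k$ preserves $w$. So the ends of this neck are the graphs of $\pm(w+h_k)$, where $h_k(x)=h_{a_k}(x-p_k)$ is even in $x_1$ and in $x_2$.

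Over $S_k$ we interpolate. Fix a smooth $\beta:\mathbb R\to[0,1]$ equal to $0$ near $(-\infty,\frac12]$ and to $1$ near $[\frac34,\infty)$. On
$$\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_kB_{2a_k}(p_k)\Big)$$
define $u=w+h$, where
$$h=\begin{cases}h_k&\text{on }R_k\cap\Omega,\\ \beta(|y|/r_k)\,h_k+\big(1-\beta(|y|/r_k)\big)\,h_{k+1}&\text{on }S_k,\\ 0&\text{where }y=0.\end{cases}$$
Let $M$ consist of two copies of $\Omega$ joined by the translated cores. Let $F$ parametrize the graphs of $\pm u$ and the cores, and put $\Sigma=F(M)$. Set $g=g[u|_{S_k}]$ over each $S_k$, and $g=g_0$ elsewhere.

It remains to choose the $a_k$. Fix $k$. By Proposition 2(i), $h$ tends to $0$ with all derivatives on the fixed set $(R_k\setminus D_k)\cup S_k$ as $a_k,a_{k+1}\to0$. So if $a_k$ and $a_{k+1}$ lie below some threshold depending on $k$, then Lemma 4 applies on $S_k$ and
$$\|h\|_{C^k((R_k\setminus D_k)\cup S_k)}\le r_k^k,\qquad \|g-g_0\|_{C^k(S_k\times\mathbb R)}\le r_k^k.\tag{6}$$
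Each $a_k$ is subject to at most two such thresholds, so we can arrange (6) for all $k$. We also take all $a_k$ smaller than a suitable constant depending on $m$.

### Smoothness, minimality and properness

Near $|y|=\frac12r_k$ and $|y|=\frac34r_k$ we have $\mathcal Mu=0$, so $g=g_0$ there by Lemma 4(ii). By (6), every derivative of $g-g_0$ decays faster than any power of $|y|$ as $y\to0$. Hence $g$ is smooth on $U$, with $g(0)=g_0$.

The balls $D_k$ accumulate only at $0$, so the same argument shows that $h$ is smooth on $\Omega$, with all derivatives zero where $y=0$. Thus $F$ is a smooth immersion.

The $g$-mean curvature of $F$ vanishes over the interior of each $R_k$ by Proposition 2, and over each $S_k$ by Lemma 4. By continuity it vanishes everywhere.

On $B_1$ we have $|w|\le\varepsilon\le\frac14$. On $R_k\cup S_k$ we have $|x|\ge r_k/2$, while $a_k,a_{k+1}<r_k^2$. So (1), (2) and the height bound on the cores give
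$$|z|\le\min\{\tfrac12,\,C|x|^2\}\quad\text{on }\Sigma.\tag{7}$$
The projection $M\to B_1\setminus\{0\}$ is proper, since a compact set meets only finitely many $D_k$. By (7), $F:M\to U\setminus\{0\}$ is therefore proper.

### Multiplicity one

The cores are embedded, and their interiors lie over the disjoint balls removed from $\Omega$. So $F$ fails to be injective only where its two graphs meet, that is, where $u=0$. We show that $\nabla u\ne0$ at each such point.

If $y=0$, then $\nabla u=\nabla w\ne0$. Otherwise $0<h=-w\le Cx_2^2$, so $x_2\ne0$. There are two cases.

- On $S_k$, the function $u$ is even in $x_2$ and $\partial_2^2u\le-\varepsilon/2$. Hence $\partial_2u\ne0$.
- On $R_k$, (2) gives $a_k\le Cx_2^2$. Since $|x-p_k|\ge|x_2|$ and $a_k$ is small, (2) also gives
$$|\nabla h|\le Ca_k\le C\sqrt{a_k}\,|x_2|<\varepsilon|x_2|\le|\partial_2w|.$$
Again $\partial_2u\ne0$.

All self-intersections are therefore transverse double points, and they form an $\mathcal H^m$-null set.

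### The tangent plane

By (2) and Proposition 2(ii), the part of $\Sigma$ over $D_k$ has area at most $Cr_k^{2m}$. The ball $D_k$ meets $B_r$ only if $r_k\le2r$. So the volume of $B_r\cap\bigcup_kD_k$ and the area of $\Sigma$ over this set are both $O(r^{2m})$.

Over the rest of $B_r\setminus\{0\}$, the surface consists of the two graphs $\pm u$. There $|u|\le Cr^2$ and $|\nabla u|\le Cr$, by (1), (6) and (7).

In particular $\Sigma$ has finite area. Let $V$ be the multiplicity-one integral varifold it defines. Its support is $\Sigma\cup\{0\}$, so (a) holds.

Now dilate by $1/r$. In any fixed ball, the exceptional part has area $O(r^m)$ and lies over a set of volume $O(r^m)$. The remaining two graphs have height and slope $O(r)$. Hence the dilates of $V$ converge as $r\to0$ to the plane $\{z=0\}$ with multiplicity two. This proves (b).

### Stationarity

Let $\xi$ be a compactly supported $C^1$ vector field on $U$. Let $\chi_r$ be a cutoff equal to $1$ near $0$, supported in the ball of radius $r$, with $|\nabla\chi_r|\le C/r$.

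Since $F$ is proper, minimal and injective almost everywhere, $\delta V((1-\chi_r)\xi)=0$. The mass of $V$ in the ball of radius $r$ is at most $Cr^m$. Therefore
$$|\delta V(\xi)|=|\delta V(\chi_r\xi)|\le C\|\xi\|_{C^1}\,r^{m-1}\longrightarrow0.$$
So $V$ is stationary in $(U,g)$.

### Infinite topology

By Proposition 2(ii), $\Sigma$ misses the vertical line over each $p_j$. Thus
$$\pi_j(x,z)=\frac{x-p_j}{|x-p_j|}$$
is a continuous map $\Sigma\to\mathbb S^{m-1}$.

Let $\sigma_k\subset M$ be the waist of the $k$-th core, oriented so that $\pi_k\circ F$ has degree $1$ on it. For $j\ne k$, the map $\pi_j\circ F$ has degree $0$ on $\sigma_k$. Indeed, $F(\sigma_k)$ lies in the convex set $D_k\times\mathbb R$, on which $\pi_j$ is continuous.

Any neighborhood $O$ of $0$ contains $F(\sigma_k)$ for all large $k$. The degrees show that these spheres are linearly independent both in $H_{m-1}(F^{-1}(O);\mathbb Z)$ and in $H_{m-1}(\Sigma\cap O;\mathbb Z)$. This proves (c) and completes the proof of Theorem 1. ∎
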